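\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Loss}{\mathcal L}
\newcommand{\Fisher}{\mathcal I}
\newcommand{\Resp}{\mathcal R}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{\bfseries Informative Fisher Modes Emerge One Neuron at a Time\\
in Deep Nonlinear Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In linear networks, lowering an $L_2$ penalty activates features one by one, and symmetry
tells which Hessian modes carry Fisher information. Whether the same mechanism governs
nonlinear networks has been left open. Here we prove that it governs the continuous
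transitions of bias-free $\tanh$ networks of any depth and width. The data are finite and
generic, and the sample size must exceed four times the number of distinct weights of the
minimum considered. At every penalty strength, the informative modes of such a local
minimum are exactly those invariant under its unbroken symmetry, and all of them are
massive. Every degenerate local minimum is a symmetry-breaking pitchfork of one of two
kinds: the dead units of one layer give birth to a neuron, or a pair of identical neurons
splits. Each such transition adds exactly one distinct neuron and raises the Fisher rank by
its fan-in plus its fan-out, counted in distinct neurons. Both kinds occur on open sets of
targets at every depth, unlike in deep linear networks. One part of the result needs no
symmetry: in any smooth model and for almost every target, every Hessian zero mode of every
local minimum on the whole regularization path is Fisher-null.
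\end{abstract}

\tableofcontents

\section{Introduction}

A trained network has directions in parameter space that change its predictions and
directions that do not. The Fisher information separates the two. The Hessian of the
training objective also contains curvature from the residuals and from the penalty, so its
stiff modes need not be informative and its soft modes need not be redundant. Ersoy,
Ladewig and Wiesner \cite{elw} proposed that symmetry breaking explains how the two
matrices are related, and established this in linear models. They left open whether the
transitions seen in nonlinear networks are reductions of a symmetry group, and which
directions become informative at them. We answer both questions for the continuous
transitions of deep $\tanh$ networks.

\subsection{Prior work}

\emph{One line of work} varies the penalty. The onset of learning in linear networks is
continuous with one hidden layer and discontinuous with more \cite{ziyinueda}. For aligned
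data the later transitions and their Hessian spectra are also known \cite{cascade}.
Ref.~\cite{elw} shows that an independent constraint raises the Hessian and Fisher ranks by
one at a regular exact fit. Under a penalty, it identifies the informative sector of a
linear network with one hidden layer. For nonlinear networks, Chakravarty et
al.~\cite{landau} give a Landau theory of the transition out of the zero-weight network.
Alexander \cite{alexander} studies bifurcations through a simple Hessian kernel when the
activation of a two-layer network is deformed. In large soft committee machines at high
temperature, specialization is continuous for two hidden units and discontinuous for more
\cite{biehl}.

\emph{A second line of work} concerns identifiability. The Fisher matrix of a sigmoidal
network with one hidden layer is nonsingular exactly when the network is irreducible
\cite{fukumizu}. Grohs and Tr\"odler \cite{grohs} extended this to deep $\tanh$ networks,
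with a finite-sample version. Independence of higher derivatives of neurons is known for
one hidden layer \cite{bioli}. The use of the poles of $\tanh$ in deep networks goes back to
Fefferman \cite{fefferman}; see also \cite{vlacic}. The Hessian blocks of duplicated
neurons appear in \cite{fukumizuamari,splitting}, and the stability of a dead neuron under
weight decay is treated in \cite[Theorem~35]{fibers}.

\emph{A third line of work} starts from symmetry. Ziyin \cite{ziyin} showed that symmetric
configurations have a block-diagonal Hessian and a singular Fisher matrix. Symmetry breaking
was proposed as a general principle of learning in \cite{zxpc} and is used to explain
Hessian spectra in \cite{kuhn,arjevani}. Equivariant bifurcation theory \cite{gss,af}
describes what happens in a generic symmetric family of functions. It does not say that a
network is such a family when only its targets may be perturbed.

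\subsection{Our Contribution}

Our question is: \emph{when the penalty is varied in a deep nonlinear network, which modes
can go soft, and what information is gained when they do?}
(i)~For any smooth model and almost every target, soft modes of local minima are
Fisher-null at all penalty strengths at once (Theorem~\ref{thm:massive}). This assumes
neither an exact fit nor a regular point.
(ii)~For deep $\tanh$ networks we classify the degenerate local minima
(Theorem~\ref{thm:main}, the main result). Each breaks a symmetry and adds exactly one
distinct neuron, with an explicit gain in Fisher rank. The simplicity of the soft mode and
the nonvanishing of the Landau coefficients are proved, not assumed.
(iii)~We show that both kinds of transition occur at every depth
(Proposition~\ref{prop:occur}).

Section~\ref{sec:framework} sets up the model, and Section~\ref{sec:massive} proves~(i).
Section~\ref{sec:sectors} decomposes the Hessian; it mainly assembles the known results just
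cited, and adds the higher-order independence that we need. Section~\ref{sec:cascade}
gives~(ii) and~(iii). The appendices contain the remaining proofs.

\section{Conceptual framework and method}
\label{sec:framework}

\subsection{Curvature and information under a penalty}

The network has depth $N\ge2$, widths $w_0,\dots,w_N$, activation $\sigma=\tanh$, and
parameters $\theta=(W_1,\dots,W_N)\in\Theta=\R^D$:
\[
 h^0=x,\qquad z^l=W_lh^{l-1},\qquad h^l=\sigma(z^l)\quad(l<N),\qquad f_\theta(x)=z^N .
\]
Given inputs $x_1,\dots,x_n$, let $F(\theta)=(f_\theta(x_\mu))_\mu\in\R^M$, where $M=nw_N$.
For targets $y\in\R^M$ and $\beta>0$ the objective is
\begin{equation}
 \Loss_\beta(\theta)=\tfrac12\|F(\theta)-y\|^2+\tfrac\beta2\|\theta\|^2 .
\end{equation}
Write $J=DF$ and $r=y-F$. The Hessian, and the Fisher matrix for Gaussian observations of
variance $\varsigma^2$, are
\begin{equation}
 H=J^\top J-\ip{r}{D^2F}+\beta I,\qquad \Fisher=\varsigma^{-2}J^\top J .
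\end{equation}
As in \cite{elw}, a mode with positive curvature is called \emph{massive}. A vector in
$\ker H$ is \emph{soft}, and a vector in $\ker J$ is \emph{Fisher-null}.

\subsection{Dead units, clones, and the unbroken symmetry}
\label{sec:patterns}

The group $\Gamma$ of signed permutations of the units in each hidden layer acts by
$W_l\mapsto\gamma_lW_l\gamma_{l-1}^\top$, with $\gamma_0$ and $\gamma_N$ the identity. It
preserves $F$ and $\|\theta\|$. Define the backpropagated residuals by $g^N_\mu=r_\mu$ and
$g^l_\mu=\sigma'(z^l_\mu)\odot W_{l+1}^\top g^{l+1}_\mu$. A critical point satisfies
\begin{equation}
 \beta W_l=\sum_\mu g^l_\mu\,(h^{l-1}_\mu)^\top\qquad(1\le l\le N).
 \label{eq:stationary}
\end{equation}
Three consequences follow for hidden units. If the incoming row of a unit vanishes, so does
its output, and hence its outgoing column. If its outgoing column vanishes, so does its
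entry of $g^l$, and hence its incoming row. If two incoming rows agree up to a sign, then the
outputs, and hence the outgoing columns, agree up to the same sign.

After a change of signs, each hidden layer of a critical point therefore consists of
\emph{dead} units, all of whose weights vanish, and \emph{clusters} of identical units
(clones). A cluster may have a single member, and it counts as one distinct neuron.
Different clusters have nonzero rows that are distinct up to sign, and nonzero columns. We
call this partition of the layers the \emph{pattern} of $\theta$. Input and output
coordinates count as clusters of size one.

Let $d_l$ be the number of clusters in layer $l$. Let $T_l\subseteq\R^{w_l}$ consist of the
vectors that are constant on clusters and zero on dead units. Put
\begin{equation}
 V=\bigoplus_{l=1}^N T_l\otimes T_{l-1},\qquad P=\dim V=\sum_{l=1}^N d_ld_{l-1},
\end{equation}
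so that $P$ counts the distinct weights. Let $V^\circ$ be the open set of points of $V$ with
exactly this pattern. If a hidden layer has no cluster, then $\theta=0$.

The complement of $T_l$ in $\R^{w_l}$ is an orthogonal sum of \emph{reservoirs} $U$ of two
types:
\begin{itemize}
\item the coordinate space $\R^m$ of the $m\ge1$ dead units, acted on by the signed
permutation group $B_m$;
\item the sum-zero vectors on a cluster of size $m\ge2$, acted on by $S_m$.
\end{itemize}
For $\theta\in V^\circ$ the stabilizer $\Gamma_\theta$ is the product of these groups. That
product clearly fixes $\theta$. Conversely, $\gamma_1W_1=W_1$ forces $\gamma_1$ to have this
form. Then $W_2\gamma_1^\top=W_2$, so $\gamma_2W_2=W_2$, and so on. The fixed subspace of
$\Gamma_\theta$ is $V$.

\subsection{Assumptions and analysis strategy}
\label{sec:assumptions}

For $\tanh$ networks we assume $n>4(w_0+w_N)$ throughout, and call $\theta$ \emph{resolved}
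if $n>4P$. When $n>4D$ every critical point is resolved. Otherwise the results apply to the
minima with few enough distinct neurons, however wide the network is. Some sample condition
is unavoidable, because $\rank\Fisher\le M$.

``Almost every'' refers to Lebesgue measure. For almost every input tuple we exclude a null
set of targets. The excluded sets do not depend on $\beta$. This is essential, since
transitions occur at exceptional values of $\beta$. The strategy is to show that every
degeneracy other than a birth or a splitting has codimension two in $(y,\beta)$.

We count dimensions in the real exponential field, which is o-minimal \cite{wilkie}, and use
the following facts \cite{dries}. Definable families of nonempty sets have definable
selections. A definable set splits into finitely many $C^1$ manifolds on which a given
definable map is $C^1$. Definable maps do not raise dimension, and a family of sets of
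dimension at most $k$ over a base of dimension $j$ has total dimension at most $j+k$.
Definable subsets of $\R^M$ of dimension below $M$ are null, and discrete definable sets are
finite.

\section{Informative modes are massive in every smooth model}
\label{sec:massive}

The identity $H=\varsigma^2\Fisher$ of \cite{elw} needs zero residual and zero penalty. The
following one-sided form needs neither.

\begin{theorem}
\label{thm:massive}
Let $\Theta$ be a smooth manifold, and let $F:\Theta\to\R^M$ and $\Omega:\Theta\to\R$ be
$C^\infty$. For almost every $y$, for all $\beta>0$, and at every local minimum of
$\Loss=\frac12\|F-y\|^2+\beta\Omega$,
\[
 \ker H\subseteq\ker J .
\]
Equivalently, each such minimum has a constant $c>0$ with $H\succeq c\,\Fisher$.
\end{theorem}

\begin{proof}
Work in one of countably many charts. Call $(\theta,y,\beta,v)$ \emph{bad} if $\theta$ is a
local minimum, $Hv=0$ and $Jv\ne0$. Bad points are zeros of the smooth map
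$\Psi=(\nabla\Loss,Hv)$.

\begin{enumerate}
\item \textbf{Minimality constrains the cubic term.} At a local minimum the cubic form
$D^3\Loss$ vanishes on $\ker H$. By polarization, $D^3\Loss(v,v,\cdot)$ annihilates $\ker H$.
Hence it equals $\ip{Hu}{\cdot}$ for some $u$.

\item \textbf{Two conditions on $(y,\beta)$.} Let
$(\dot\theta,\dot y,\dot\beta,\dot v)\in\ker D\Psi$ at a bad point. The first block of
equations is $H\dot\theta=J^\top\dot y-\dot\beta\nabla\Omega$. Pairing with $v$ gives
\[
 \omega_1(\dot y,\dot\beta):=\ip{\dot y}{Jv}-\dot\beta\ip{\nabla\Omega}{v}=0 .
\]
Pairing the second block with $v$ gives
$D^3\Loss(v,v,\dot\theta)-\ip{\dot y}{D^2F(v,v)}+\dot\beta D^2\Omega(v,v)=0$. By Step~1 and
the first block, this is
\[
 \omega_2(\dot y,\dot\beta):=\ip{u}{J^\top\dot y-\dot\beta\nabla\Omega}
 -\ip{\dot y}{D^2F(v,v)}+\dot\beta D^2\Omega(v,v)=0 .
\]

\item \textbf{They are independent.} We have $\omega_1\ne0$ because $Jv\ne0$. Stationarity,
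$J^\top r=\beta\nabla\Omega$, gives
\[
 \omega_1(r,\beta)=0,\qquad \omega_2(r,\beta)=H(v,v)-\|Jv\|^2=-\|Jv\|^2\ne0 .
\]
So the projection of $\ker D\Psi$ to $\dot y$ has dimension at most $M-1$.

\item \textbf{Sard's theorem.} For each subset of the components of $\Psi$, the points where
these components vanish and have independent differentials form a manifold. A bad point lies
on one of these finitely many manifolds with tangent space $\ker D\Psi$: choose components
that give a basis of the row space of $D\Psi$. By Step~3 it is a critical point of the
projection of that manifold to $y$. The critical values form a null set.\qedhere
\end{enumerate}
\end{proof}

The theorem covers biases, GELU activations and softmax attention. A ReLU network on a
finite sample is semialgebraic, so $\Theta$ is a finite union of manifolds on which $F$ is
smooth. The theorem then applies to variations within each of them. The null set cannot be
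dropped. A linear network with one hidden unit and two equal leading singular values has,
for small $\beta$, a circle of minima that represent different maps.

The argument is modelled on the Riemannian fact that conjugate points in a cut locus have
codimension at least two; see \cite{itoh}. Here $F$ need not be an immersion.

\section{The unbroken symmetry determines which modes carry information}
\label{sec:sectors}

\subsection{Four sectors of the Hessian}

Return to $\tanh$ networks and let $\theta\in V^\circ$. For a reservoir $U$ in layer $l$ put
$E_U=T_{l-1}\oplus T_{l+1}$. For $t\in U$ and $v=(p,q)\in E_U$, let $t\otimes v$ be the
perturbation $\delta W_l=tp^\top$, $\delta W_{l+1}=qt^\top$. Then
\begin{equation}
 \Theta=V\ \oplus\ \bigoplus_U (U\otimes E_U)\ \oplus\ \bigoplus_{U,U'}(U\otimes U'),
 \label{eq:isotypic}
\end{equation}
where the last sum runs over reservoirs in adjacent layers. Each reservoir is a nontrivial
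absolutely irreducible representation of its own factor of $\Gamma_\theta$. By Schur's
lemma, $H$ preserves every summand. We write $H_V$ for its restriction to $V$. On
$U\otimes E_U$ it has the form $I\otimes K_U$. Since $h^l\in T_l$, the map $F$ is constant
along $U\otimes U'$, and $H=\beta I$ there.

To compute $K_U$, put $\xi=p\cdot h^{l-1}$. The perturbation $t\otimes v$ changes $z^{l+1}$ by
\begin{equation}
 \sum_j\bigl[(a+t_jq)\,\sigma(z+t_j\xi)-a\,\sigma(z)\bigr],
 \label{eq:change}
\end{equation}
where $a$ is the common outgoing column and $z$ the common preactivation of the units $j$.
For dead units $a=0$ and $z=0$. For a function $\varphi(x)$, let $\Resp[\varphi]\in\R^M$ be
the vector with entries $(\partial f/\partial z^{l+1})\,\varphi$ at the $n$ inputs. With
$v'=(p',q')$ and $\xi'=p'\cdot h^{l-1}$, define
\begin{equation}
\begin{array}{lll}
\text{dead:} & b(v,v')=\Resp[q\xi'+q'\xi], & e(v)=\Resp[q\xi^3],\\[4pt]
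\text{cluster:} & b(v,v')=\Resp[a\sigma''(z)\xi\xi'+\sigma'(z)(q\xi'+q'\xi)],\quad
 & e(v)=\Resp[a\sigma'''(z)\xi^3+3q\sigma''(z)\xi^2].
\end{array}
\label{eq:be}
\end{equation}
Expanding \eqref{eq:change}, with $\sum_jt_j=0$ for a cluster, gives
\begin{equation}
 F(\theta+t\otimes v)=F(\theta)+\tfrac12|t|^2b(v,v)+
 \begin{cases}
 -\frac13\sum_jt_j^4\,e(v)+|t|^4\tilde e+O(|t|^6)&\text{(dead)},\\[2pt]
 \frac16\sum_jt_j^3\,e(v)+O(|t|^4)&\text{(cluster)},
 \end{cases}
 \label{eq:expansion}
\end{equation}
where $\tilde e$ does not depend on $t$. Therefore
\begin{equation}
 K_U(v,v')=\beta\ip{v}{v'}-\ip{r}{b(v,v')} .
 \label{eq:K}
\end{equation}
For dead units, $K_U(v,v)=\beta|v|^2-2q^\top C_lp$ with
$C_l=\sum_\mu g^{l+1}_\mu(h^{l-1}_\mu)^\top$. Its eigenvalues are $\beta\pm\eta_i$, where the
$\eta_i$ are the singular values of $C_l:T_{l-1}\to T_{l+1}$, and otherwise $\beta$. This is
the nonlinear form of the onset sector of \cite{elw}.

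Call $v=(p,q)$ \emph{admissible} if $p\ne0$ and, for a dead reservoir, also $q\ne0$. The
$q$--$q$ block of $K_U$ is $\beta I$, and for a dead reservoir so is the $p$--$p$ block.
Hence every nonzero vector in $\ker K_U$ is admissible, and independent vectors in
$\ker K_U$ have independent $p$.

\subsection{Only the invariant sector is informative}

\begin{lemma}
\label{lem:indep}
For almost every input tuple, the following hold for every pattern and every
$\theta\in V^\circ$.
\begin{enumerate}
\item[(a)] If $n>2P$, then $J$ is injective on $V$.
\item[(b)] If $\theta$ is resolved and $v\in E_U$ is admissible, then $b(v,v)\notin\ran J$.
Suppose $v'\in E_{U'}$ is also admissible, and either $U'\ne U$ or $p,p'$ are linearly
independent. Then $b(v,v)$ and $b(v',v')$ are linearly independent modulo $\ran J$.
\item[(c)] If $\theta$ is resolved and $v\in E_U$ is admissible, then
$e(v)+b(v,v')\notin\ran J$ for every $v'\in E_U$.
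\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:indep}. Part~(a) is essentially the full-rank result of
\cite{grohs}, and comes out of the same argument. Parts~(b) and~(c) concern second and higher
derivatives, and these are what control the transitions.

Since $J\gamma=J$ for $\gamma\in\Gamma_\theta$, averaging shows that $J$ vanishes on
$V^\perp$. By part~(a), every critical point with $n>2P$ satisfies
\begin{equation}
 \ker\Fisher=V^\perp,\qquad \rank\Fisher=\sum_{l=1}^Nd_ld_{l-1}.
 \label{eq:rank}
\end{equation}

\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Sector & Subspace & Hessian & Fisher norm\\
\midrule
Invariant & $V$ & $H_V$ & positive\\
Onset & $U\otimes E_U$, dead units & $\beta\pm\eta_i$, $\beta$ & zero\\
Splitting & $U\otimes E_U$, clones & Eq.~\eqref{eq:K} & zero\\
Penalty & $U\otimes U'$ & $\beta$ & zero\\
\bottomrule
\end{tabular}
\end{center}

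\section{The \texorpdfstring{$L_2$}{L2} cascade in deep nonlinear networks}
\label{sec:cascade}

\subsection{Every continuous transition adds one neuron}

\begin{theorem}
\label{thm:main}
Fix any depth $N\ge2$, any widths, and $n>4(w_0+w_N)$. For almost every input tuple and
almost every $y$, the following hold for all $\beta_*>0$ and all resolved local minima
$\theta_*$ of $\Loss_{\beta_*}$.
\begin{enumerate}
\item[(a)] Both $\Fisher$ and $H$ are positive definite on $V$, and $\ker\Fisher=V^\perp$.
\item[(b)] If $H$ is nonsingular, $\theta_*$ continues analytically in $\beta$ with constant
stabilizer and Fisher rank. This is the case for all but finitely many pairs
$(\theta_*,\beta_*)$.
\item[(c)] If $H$ is singular, then $\ker H=U\otimes v$ for one reservoir $U$, in some layer
$l$, and one unit vector $v=(p,q)$. Either $U$ belongs to the dead units of that layer
(\emph{birth}), or it belongs to a cluster of exactly two units (\emph{splitting}).
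\item[(d)] In case (c), take a small neighbourhood of $\theta_*$ and $\beta$ close to
$\beta_*$. On one side of $\beta_*$ the neighbourhood contains exactly one local minimum,
with stabilizer $\Gamma_{\theta_*}$. On the other side its local minima form one
$\Gamma_{\theta_*}$-orbit with strictly smaller stabilizers. These minima have exactly one
more cluster, in layer $l$, and
\[
 \rank\Fisher=P+d_{l-1}+d_{l+1}.
\]
Their distance from $\theta_*$ is of exact order $|\beta-\beta_*|^{1/2}$. The Fisher
quadratic form of the soft direction along which they emerge is of exact order
$|\beta-\beta_*|$.
\item[(e)] In a birth from $m\ge2$ dead units, the number
\[
 \chi=\tfrac13\ip{r}{e(v)}=\tfrac13\sum_\mu(q\cdot g^{l+1}_\mu)\,(p\cdot h^{l-1}_\mu)^3
\]
is nonzero. If $\chi<0$, exactly one unit turns on. If $\chi>0$, all $m$ turn on together as
a single cluster.
\end{enumerate}
\end{theorem}

Suppose $n>4D$, and follow any continuous curve of local minima parametrized by $\beta$. The
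theorem says that three events coincide: a Hessian eigenvalue reaches zero, the unbroken
symmetry changes, and the Fisher rank changes. Each time, one distinct neuron is gained or
lost.

\subsection{The Landau coefficients do not vanish}
\label{sec:coefficients}

Consider a critical point at which exactly one $K_U$ is singular, with kernel $\R v$ and
$|v|=1$, and at which $H_V$ is invertible. It continues to a branch of critical points in
$V$. Let $\lambda(\beta)$ be the Schur complement of $K_U$ onto $\R v$ along this branch.

Suppose that $U$ is a dead reservoir or belongs to a pair. For $\nu=t\otimes v$, let
$c(t)=D^3\Loss(\nu,\nu,\cdot)$, viewed as a vector. It is fixed by the other factors of
$\Gamma_\theta$, because they fix $\nu$. It is also fixed by the element acting as $-1$ on
$U$, because it is quadratic in $t$. By \eqref{eq:isotypic}, $c(t)\in V$. Equivariance then
makes $c$ an invariant quadratic map on $U$, so $c(t)=|t|^2c_0$. Eliminating the other modes
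gives the quartic coefficient
\begin{equation}
 Q(t)=\tfrac1{24}D^4\Loss(\nu,\nu,\nu,\nu)-\tfrac18\ip{c(t)}{H_V^{-1}c(t)} .
 \label{eq:Q}
\end{equation}
For dead units, \eqref{eq:expansion} shows that, for some constant $\kappa$,
\begin{equation}
 Q(t)=\kappa|t|^4+\chi\sum_jt_j^4 .
 \label{eq:Qdead}
\end{equation}
The \emph{test vectors} are $(1,0,\dots,0)$ and $m^{-1/2}(1,\dots,1)$ for dead units, and a
unit vector of $U$ for a pair.

\begin{lemma}
\label{lem:generic}
Fix inputs as in Lemma~\ref{lem:indep}. For almost every $y$, there are only finitely many
pairs $(\theta,\beta)$ with $\theta$ a resolved critical point of $\Loss_\beta$ and some
$K_U$ singular. At each of them:
\begin{enumerate}
\item[(i)] only one $K_U$ is singular, and its kernel is a line $\R v$;
\item[(ii)] $\ip{r}{e(v)}\ne0$;
\item[(iii)] $H_V$ is invertible and, for dead units or a pair, $Q\ne0$ at the test vectors;
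\item[(iv)] $\lambda'(\beta)\ne0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:generic}.

\subsection{Proof of the classification}

Take data outside the null sets of Theorem~\ref{thm:massive} and
Lemmas~\ref{lem:indep} and~\ref{lem:generic}.

\begin{enumerate}
\item \textbf{Soft modes lie in one reservoir.} Equation~\eqref{eq:rank} and
Theorem~\ref{thm:massive} give~(a). So $H$ is singular only if some $K_U$ is, and
Lemma~\ref{lem:generic} gives the finiteness in~(b) and $\ker H=U\otimes v$. If $H$ is
nonsingular, the implicit function theorem gives a unique continuation. It is fixed by
$\Gamma_{\theta_*}$, and points near $\theta_*$ cannot have a larger stabilizer. This
proves~(b).

\item \textbf{Large clusters cannot split continuously.} For a cluster,
\eqref{eq:expansion} gives
\[
 \Loss_{\beta_*}(\theta_*+t\otimes v)=\Loss_{\beta_*}(\theta_*)
 -\tfrac16\ip{r}{e(v)}\sum_jt_j^3+O(|t|^4).
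\]
If $m\ge3$, the cubic $\sum_jt_j^3$ does not vanish identically on sum-zero vectors. By
Lemma~\ref{lem:generic}(ii), $\theta_*$ would not be a local minimum. This proves~(c).

\item \textbf{Reduction to a Landau potential.} The Hessian is positive definite on
$(U\otimes v)^\perp$. For $(t,\beta)$ near $(0,\beta_*)$, the function
$\psi\mapsto\Loss_\beta(\theta_*+t\otimes v+\psi)$ therefore has a unique small critical
point $\psi(t,\beta)$ in that subspace, and it is a nondegenerate minimum. The map $\psi$ is
analytic and equivariant, with $\psi=O(|t|^2+|\beta-\beta_*|)$. Let $G(t,\beta)$ be the value
attained. Local minima of $\Loss_\beta$ near $\theta_*$ correspond to those of
$G(\cdot,\beta)$, and the stabilizer of such a point is the stabilizer of $t$ in
$\Gamma_{\theta_*}$. By symmetry,
\[
 G(t,\beta)=G(0,\beta)+\tfrac12\lambda(\beta)|t|^2+Q(t)
 +O\bigl(|t|^6+|\beta-\beta_*||t|^4\bigr).
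\]
Minimality at $\beta_*$ gives $Q\ge0$, so $Q>0$ at the test vectors. Also $\lambda$ has a
simple zero at $\beta_*$.

\item \textbf{One-dimensional reservoirs.} For a pair or a single dead unit, $G$ is even in
the scalar $t$. When $\lambda>0$ the only small critical point is the minimum $t=0$. When
$\lambda<0$ that point is unstable, and there are two minima, with
$t^2\sim-\lambda/(4Q(1))$.

\item \textbf{Several dead units.} Here $G=\tilde G(t_1^2,\dots,t_m^2,\beta)$ with $\tilde G$
analytic and symmetric in its first $m$ arguments, and
$\partial_jG=2t_j\partial_j\tilde G$. The difference
$\partial_i\tilde G-\partial_j\tilde G$ is divisible by $t_i^2-t_j^2$, and
\eqref{eq:Qdead} gives
\begin{equation}
 \partial_i\tilde G-\partial_j\tilde G=(t_i^2-t_j^2)\,(2\chi+o(1)).
 \label{eq:difference}
\end{equation}
Since $\chi\ne0$, the nonzero coordinates of a small critical point share one modulus
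$\rho$. Suppose there are $k\ge1$ of them. The number $\kappa+\chi/k$ lies between the two
test values $\kappa+\chi$ and $\kappa+\chi/m$, so it is positive. The remaining equation is
$\frac12\lambda+2(k\kappa+\chi+o(1))\rho^2=0$. By the implicit function theorem in $\rho^2$,
it has one small solution $\rho>0$ if $\lambda<0$, and none otherwise. At that point the
Hessian of $G$ has, to leading order, the eigenvalues
\[
 8(k\kappa+\chi)\rho^2\ \ (\text{once}),\qquad
 8\chi\rho^2\ \ (k-1\text{ times}),\qquad
 -4\chi\rho^2\ \ (m-k\text{ times}),
\]
the last by \eqref{eq:difference}. So it is a minimum exactly when $\chi<0$ and $k=1$, or
$\chi>0$ and $k=m$. The point $t=0$ is a minimum for $\lambda>0$ and unstable for
$\lambda<0$. This is the usual competition between axial and diagonal order under cubic
anisotropy \cite{aharony}.

\item \textbf{Counting the new modes.} In every case the stabilizer of $t$ fixes exactly the
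line $\R t$ in $U$. So $T_l$ grows by that line, the other $T_k$ are unchanged, and the fixed
subspace has dimension $P'=P+d_{l-1}+d_{l+1}$. We have
$d_{l-1}+d_{l+1}\le\max(P,w_0+w_N)<n/4$. Hence $n>2P'$, and \eqref{eq:rank} gives the new
rank. By Section~\ref{sec:patterns}, the stabilizer determines the new pattern, which
proves~(e). Finally $|t|^2\asymp|\beta-\beta_*|$. For $\nu=(t/|t|)\otimes v$, the Jacobian at
the new minimum satisfies
\[
 J\nu=|t|\,b(v,v)+O(|\beta-\beta_*|),
\]
and $b(v,v)\ne0$ by Lemma~\ref{lem:indep}(b). This proves~(d).\qed
\end{enumerate}

\subsection{Both transitions occur at every depth}

In aligned linear networks with two or more hidden layers, all transitions are discontinuous
\cite{cascade}. A new linear feature needs a new unit in every layer. A nonlinear network
can gain a feature by adding a unit to one layer only.

\begin{proposition}
\label{prop:occur}
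Let $l$ be a hidden layer with $w_l\ge2$, and let $n$ be large enough in terms of the widths.
For almost every input tuple there is a nonempty open set of targets for which a local
minimum undergoes a birth in layer $l$ as $\beta$ decreases. If $w_{l+1}\ge2$, the same holds
for a splitting.
\end{proposition}

The proof is in Appendix~\ref{app:occur}.

\section{Discussion}

\paragraph{Summary.}
Ref.~\cite{elw} connects symmetry, curvature and information at regular exact fits and in
linear networks. Theorem~\ref{thm:main} establishes the connection in deep nonlinear
networks with residuals and a penalty, including at the singular points where transitions
occur. The rule of one feature at a time came from decoupled singular directions in the
linear theory. For continuous transitions it holds here without any decoupling, with
distinct neurons as the features.

\paragraph{Observables.}
The theorem predicts the Fisher rank from a count of distinct neurons. A birth takes place
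when the largest singular value of $C_l$ reaches $\beta$. The soft eigenvalue then has
multiplicity equal to the number of dead units in that layer, and the sign of $\chi$ decides
whether one or all of them turn on. A cluster of three or more clones never splits
continuously. This is a finite-sample counterpart of the observation in \cite{biehl}.

\paragraph{Relation to contingent symmetries.}
The filtration of \cite{elw} changes the objective and so breaks a continuous contingent
group explicitly. Here the task is fixed, and the broken group is finite, architectural, and
broken spontaneously. The reservoirs hold the freedom that the network has not yet used.
Each transition gives nested groups $\Gamma_{\theta'}\subset\Gamma_\theta$ and nested
informative subspaces $V\subset V'$. We do not construct a continuous contingent group for
nonlinear networks.

\paragraph{Shortcomings.}
Discontinuous jumps between minima are not classified, and they may change several neurons
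at once. Theorem~\ref{thm:main} does not say on which side of $\beta_*$ the less symmetric
minima lie. It applies to resolved global minimizers, but Proposition~\ref{prop:occur} only
produces local ones. Networks with biases and other activations are covered by
Theorem~\ref{thm:massive} alone. With biases, a constant neuron creates Fisher-null
directions that no stabilizer explains.

\paragraph{Outlook.}
Apart from its oddness, analyticity and definability, the activation enters through the
expansion \eqref{eq:expansion} and Lemma~\ref{lem:indep}. Extending that lemma is therefore
the main step towards other odd activations.

\appendix

\section{Independence of the network responses}
\label{app:indep}

Fix $\theta\in V^\circ$. For a hidden cluster $A$, write $m_A$ for its size, $z_A$ for its
preactivation and $a_A\ne0$ for its outgoing column. Among the germs of meromorphic functions
at $x=0$, define the fields
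\[
 \K_0=\mathbb C(x),\qquad \K_l=\K_{l-1}(e^{z_A}:A\text{ in layer }l).
\]
The entries of $z^l$ lie in $\K_{l-1}$, and those of $h^l$ lie in $\K_l$.

We use Ax's theorem \cite{ax} in the following form. Let $u_1,\dots,u_s$ be complex power
series in $x$ without constant term, linearly independent over $\mathbb Q$, and let
$\varrho$ be the rank of $(\partial u_i/\partial x_j)$. Then
$\mathbb C(u_1,\dots,u_s,e^{u_1},\dots,e^{u_s})$ has transcendence degree at least
$s+\varrho$ over $\mathbb C$.

\begin{lemma}
\label{lem:poles}
In each hidden layer $l$, the functions $1$ and $\sigma^{(k)}(z_A)$, for all clusters $A$
and all $k\ge0$, are linearly independent over $\K_{l-1}$. Moreover, for $0\le l<N$ and
$0\ne p\in T_l$, the function $(p\cdot h^l)^3$ is not of the form $p'\cdot h^l$.
\end{lemma}

\begin{proof}
For $l=0$ the second claim follows from degrees. Let $l\ge1$ and assume the first claim for
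the layers below $l$.

For each layer $k\le l$, choose a basis of the free abelian group generated by its
preactivations. A nonzero element of this group has the form $p\cdot h^{k-1}$ with
$0\ne p\in T_{k-1}$. For $k\ge2$, the induction hypothesis places it outside $\K_{k-2}$, a
field that contains all earlier preactivations. So the union $u_1,\dots,u_s$ of these bases
is linearly independent over $\mathbb Q$, and Ax's theorem applies.

The differentials of the elements of $\mathbb C(u,e^u)$ span a space of dimension $\varrho$.
Hence $w_0-\varrho$ of the input coordinates are algebraically independent over that field.
The field $\K_l=\mathbb C(x,e^{u_1},\dots,e^{u_s})$ contains the $u_i$, so its transcendence
degree is at least $w_0+s$. Its $w_0+s$ generators are therefore algebraically independent.

In particular, the exponentials $X_i$ of the basis of layer $l$ are indeterminates over
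$\K_{l-1}$. We have $e^{z_A}=X^{\alpha_A}$ with integer vectors $\alpha_A$ that are nonzero
and distinct up to sign. Choose an integer vector $j$ for which the numbers
$k_A=|\alpha_A\cdot j|$ are nonzero and distinct. Substituting $X_i=\zeta^{j_i}$ gives
\[
 \sigma(z_A)\ \longmapsto\ \pm\frac{\zeta^{2k_A}-1}{\zeta^{2k_A}+1}.
\]
This function has only simple poles. One of them is $\zeta=e^{i\pi/(2k_A)}$, where the
functions with smaller $k_{A'}$ are regular.

Now $\sigma^{(k)}$ is a polynomial in $\sigma$ of degree exactly $k+1$. In a nontrivial
relation, the cluster with the largest $k_A$ that occurs would give a pole that nothing
cancels. For the same reason $p\cdot h^l$ has a pole. Its cube has a triple pole, which
$p'\cdot h^l$ cannot have.
\end{proof}

\paragraph{Propagation through the layers.}
Add small $T_l$-valued functions $\varphi^l(x)$ to the preactivations. The first-order change
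of the output is $\delta^N$, where
\[
 \delta^1=\varphi^1,\qquad
 \delta^{l+1}=\varphi^{l+1}+\sum_Am_Aa_A\,\sigma'(z_A)\,\delta^l_A .
\]
In all our cases $\varphi^1$ is linear in $x$, and
\[
 \varphi^{l+1}=c^l+\sum_A\sum_{k=0}^3c_{A,k}\,\sigma^{(k)}(z_A),
\]
with coefficient vectors over $\K_{l-1}$ and $A$ in layer $l$. The entries of $\delta^l$ then
lie in $\K_{l-1}$, and Lemma~\ref{lem:poles} gives
\begin{equation}
 \delta^{l+1}=0\quad\Longrightarrow\quad
 c^l=c_{A,0}=c_{A,2}=c_{A,3}=0,\qquad c_{A,1}=-m_Aa_A\delta_A^l .
 \label{eq:descent}
\end{equation}
If all the $c_{A,1}$ in layer $l$ vanish, this gives $\delta^l=0$, and we can descend one
layer.

\paragraph{Proof of Lemma~\ref{lem:indep}.}
We first treat $Js$, $b$ and $e$ as functions of $x$. For $s=(S_1,\dots,S_N)\in V$, the
function $Js$ has $\varphi^l=S_lh^{l-1}$. It contributes only to $\varphi^1$ and to the
$c_{A,0}$. If $Js\equiv0$, descending with \eqref{eq:descent} gives $s=0$.

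For~(b), suppose $Js+\alpha\,b(v,v)+\alpha'b(v',v')\equiv0$ with $(\alpha,\alpha')\ne0$.
Descend to the highest layer $l$ containing a reservoir that occurs with a nonzero
coefficient. Different reservoirs contribute to different coefficients of $\varphi^{l+1}$.
By \eqref{eq:be} and \eqref{eq:descent}, a single dead reservoir gives $q\xi=0$, and a single
cluster gives $a\xi^2=0$. Admissibility excludes both. If $U=U'$ we obtain
\[
 \alpha q\xi+\alpha'q'\xi'=0\qquad\text{or}\qquad \alpha\xi^2+\alpha'\xi'^2=0 .
\]
Both are impossible, because $\xi$ and $\xi'$ are linearly independent.

For~(c), suppose $Js+e(v)+b(v,v')\equiv0$. The same descent gives $a\xi^3=0$ for a cluster,
which is false. For dead units it gives $q\xi^3+q\xi'+q'\xi=0$. Taking the inner product with
$q$ contradicts the second claim of Lemma~\ref{lem:poles}.

We pass to finite samples by the dimension count of Sontag \cite{sontag}. Rescaling $v$ and
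$v'$ lets us take $\alpha,\alpha'\in\{0,\pm1\}$. The functions just considered then form
finitely many definable families of nonzero analytic functions. The parameters are
$(\theta,s)$ in~(a), and $(\theta,s,v,v')$ in~(b) and~(c). Since
$\dim E_U\le\max(P,w_0+w_N)$, each family has $k<n$ parameters. Each function vanishes on a
set of dimension at most $w_0-1$. The input tuples on which some member vanishes entirely
thus have dimension at most $k+n(w_0-1)<nw_0$. There are finitely many patterns, which
completes the proof.\qed

\section{Genericity of the transitions}
\label{app:generic}

We prove Lemma~\ref{lem:generic} for one resolved pattern; there are finitely many. Let
\[
 \mathcal C=\{(\theta,\beta,r):\theta\in V^\circ,\ \beta>0,\ J^\top r=\beta\theta\},
 \qquad \pi(\theta,\beta,r)=F(\theta)+r .
\]
Then $\pi^{-1}(y)$ consists of the critical points with this pattern for the target $y$, at
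all $\beta$. By Lemma~\ref{lem:indep}(a), $\ran J^\top=V$. So the fibre $\mathcal A$ of
$\mathcal C$ over $(\theta,\beta)$ is an affine space parallel to $(\ran J)^\perp$, of
dimension $M-P$. Thus $\mathcal C$ is an analytic manifold of dimension $M+1$. Any definable
subset of dimension at most $M-1$ has null image under $\pi$. Let
$\mathcal T\subseteq\mathcal C$ be the set where some $K_U$ is singular.

\begin{enumerate}
\item \textbf{The kernel is a line.} Fix $(\theta,\beta)$. Split $\mathcal T\cap\mathcal A$
into $C^1$ manifolds, each carrying a $C^1$ choice of a nonzero kernel vector $v(r)$.
Differentiate $K_Uv=0$ along a tangent vector $\dot r$. By \eqref{eq:K},
\begin{equation}
 K_U(\dot v,v')=\ip{\dot r}{b(v,v')}\qquad\text{for all }v'\in E_U .
 \label{eq:tangent}
\end{equation}
Taking $v'=v$ gives $\ip{\dot r}{b(v,v)}=0$. By Lemma~\ref{lem:indep}(b), this is a nontrivial
condition on $(\ran J)^\perp$. Hence $\dim\mathcal T\le M$.

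Where $\sum_U\dim\ker K_U\ge2$, choose two independent kernel vectors in the same way. By
Lemma~\ref{lem:indep}(b) they give two independent conditions. This set therefore has
codimension at least two in each fibre, and dimension at most $M-1$. This proves~(i).

\item \textbf{The coefficient $\ip{r}{e(v)}$.} Consider a $C^1$ piece of the subset of
$\mathcal A$ where the kernel is a line and $\ip{r}{e(v)}=0$. Since $e$ is homogeneous in $v$,
the linear form $\ip{r}{De(v)\,\cdot}$ vanishes at $v$. It therefore equals $K_U(\cdot,v')$
for some $v'$. Differentiating $\ip{r}{e(v)}=0$ and using \eqref{eq:tangent} gives
\[
 \ip{\dot r}{e(v)+b(v,v')}=0 .
\]
By Lemma~\ref{lem:indep}(b) and~(c), this condition is independent of
$\ip{\dot r}{b(v,v)}=0$. The codimension is again at least two, which proves~(ii).

\item \textbf{The quartic coefficient.} The scaling
$(\theta,\beta,r)\mapsto(\theta,\tau\beta,\tau r)$, $\tau>0$, preserves $\mathcal C$. It
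multiplies each $K_U$ by $\tau$, so it preserves $\mathcal T$ and $v$. Up to a constant, the
loss at a point $\theta'$ becomes
\[
 \tfrac12\|F(\theta')-F(\theta)\|^2
 +\tau\bigl(\tfrac\beta2\|\theta'\|^2-\ip{r}{F(\theta')}\bigr).
\]
So $\det H_V$ and $Q(t)\det H_V$ are polynomials in $\tau$. At $\tau=0$, for $|t|=1$,
\begin{equation}
 H_V=J^\top J|_V\succ0,\qquad
 Q(t)=\min_{s\in V}\tfrac12\bigl\|Js+\tfrac12b(v,v)\bigr\|^2>0,
 \label{eq:tau0}
\end{equation}
by Lemma~\ref{lem:indep}(a) and~(b). Each ray of the scaling on which~(i) holds therefore has
only finitely many points where~(iii) fails. The rays in $\mathcal T$ form a set of dimension
at most $M-1$. This proves~(iii).

\item \textbf{The crossing is transversal.} Let $\mathcal T_1\subseteq\mathcal T$ be the set
where~(i) holds and $H_V$ is invertible. Near one of its points, $(y,\beta)$ are coordinates
on $\mathcal C$, and $\mathcal T_1$ is the zero set of the Schur complement $\lambda$. Along
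$\dot r\in(\ran J)^\perp$ we have $d\lambda=-\ip{\dot r}{b(v,v)}$, which is not identically
zero. So $\mathcal T_1$ is a manifold of dimension $M$. The critical points of
$\pi|_{\mathcal T_1}$ are exactly those where $\partial_\beta\lambda=0$. Sard's theorem
gives~(iv). The fibre over a regular value is discrete and definable, hence finite.\qed
\end{enumerate}

\section{Construction of births and splittings}
\label{app:occur}

We prove Proposition~\ref{prop:occur}. Fix $\beta>0$ and a point $\theta$ with exactly one
reservoir $U$, which is one dead unit or one pair in layer $l$. As functions of $x$, the $Js$
and the $b(v,v')$ span a finite-dimensional space. Take $n$ larger than its dimension and
larger than $4D$. For almost every input tuple, evaluation is injective on this space, so
every linear functional on it has the form $\ip{r}{\cdot}$. Write $K(r)$ for $K_U$ at
$r\in\mathcal A$.

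\begin{enumerate}
\item \textbf{A stable residual exists.} For a dead unit, \eqref{eq:descent} shows that the
functions $Js$ and the functions $b$ span independent subspaces. So some $r\in\mathcal A$ has
$K(r)=\beta I$.

For a pair, \eqref{eq:descent} shows that the coefficient $c_{A,2}$ is determined by the
function. Hence there is a vector $\dot r$ that annihilates all $Js$ and all
$b((p,0),(0,q))$, and sends $b((p,0),(p,0))$ to $-\int\xi^2\,d\gamma$, where $\gamma$ is the
standard Gaussian measure. Adding a large multiple of $\dot r$ to any $r\in\mathcal A$ makes
the $p$--$p$ block of $K$ arbitrarily positive and leaves the other blocks unchanged. So again
$K(r)\succ0$ for some $r\in\mathcal A$.

\item \textbf{The off-diagonal block varies.} By \eqref{eq:descent},
$b((p,0),(0,q))\notin\ran J$ for $p,q\ne0$, provided that for a pair $q$ is not parallel to
$a$. Such a $q$ exists when $w_{l+1}\ge2$. So the $p$--$q$ block of $K$ is not constant on
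$\mathcal A$.

\item \textbf{A marginal residual exists.} Let $r_0=\beta J(J^\top J|_V)^{-1}\theta$, a point
of $\mathcal A$. Choose $r_1\in\mathcal A$ with $K(r_1)\succ0$ and with a $p$--$q$ block
different from that of $K(r_0)$. The set where $\dim\ker K\ge2$ has codimension at least two
(Appendix~\ref{app:generic}, Step~1). We may therefore require that the line through $r_0$ and
$r_1$ meets it nowhere except possibly at $r_0$.

The form $\Delta=K(r_1)-K(r_0)$ has a zero $q$--$q$ block and a nonzero $p$--$q$ block, so it
is indefinite. Let $u>1$ be the first value at which $K(r_0)+u\Delta$ is singular, and put
$r=r_0+u(r_1-r_0)$. Then $K(r)\succeq0$ with kernel $\R v$, where $|v|=1$. Since
$K(r_1)(v,v)>0$, we have $\Delta(v,v)<0$. Hence $K(r_0)(v,v)=-u\Delta(v,v)>0$.

\item \textbf{Scaling gives a pitchfork.} Take the target $F(\theta)+\tau r$ and the penalty
$\tau\beta$, with $\tau$ small. By \eqref{eq:tau0}, $H_V\succ0$ and $Q>0$. As the penalty
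varies at fixed target, the symmetric branch has derivative $-H_V^{-1}\theta$, and its
residual has derivative $JH_V^{-1}\theta$. The latter tends to $r_0/\beta$ as $\tau\to0$.
Differentiating \eqref{eq:K} gives
\[
 \lambda'\ \longrightarrow\ 1-\beta^{-1}\ip{r_0}{b(v,v)}=\beta^{-1}K(r_0)(v,v)>0 .
\]
So for small $\tau$, Steps~3 and~4 of the proof of Theorem~\ref{thm:main} apply, with the new
minima at smaller penalty. By the implicit function theorem, the simple zero of $\lambda$ and
the strict inequalities persist for all nearby targets.\qed
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{elw} I.~T. Ersoy, B.~Ladewig, K.~Wiesner. Informative Fisher modes in neural
networks as a result of explicit symmetry breaking. arXiv:2611.00745.
\bibitem{ziyinueda} L.~Ziyin, M.~Ueda. Zeroth, first, and second-order phase transitions in
deep neural networks. \emph{Phys. Rev. Research} 5 (2023).
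\bibitem{cascade} B.~Ladewig, I.~T. Ersoy, K.~Wiesner. Cascading through the hierarchy:
regularizer-induced feature detection as phase transitions in deep linear neural networks.
arXiv:2608.06597.
\bibitem{landau} J.~Chakravarty, D.~Jain, I.~Kourkoulou, A.~Maloney. Landau theory of
regularized neural networks: critical exponents and initialization. arXiv:2612.27377.
\bibitem{alexander} M.~Alexander. The non-linearity perturbation threshold: width scaling and
landscape bifurcations in deep learning. arXiv:2604.01334.
\bibitem{biehl} M.~Biehl, E.~Schl\"osser, M.~Ahr. Phase transitions in soft-committee
machines. \emph{Europhys. Lett.} 44 (1998), 261--267.
\bibitem{fukumizu} K.~Fukumizu. A regularity condition of the information matrix of a
multilayer perceptron network. \emph{Neural Networks} 9 (1996), 871--879.
\bibitem{grohs} P.~Grohs, M.~Tr\"odler. Full rank and stable sampling of $\tanh$ networks.
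arXiv:2611.25867.
\bibitem{bioli} I.~Bioli, I.~C. Gonnella, C.~Marcati, F.~Pichi. Irreducible shallow tanh
neural networks are a manifold. arXiv:2611.30553.
\bibitem{fefferman} C.~Fefferman. Reconstructing a neural net from its output. \emph{Rev.
Mat. Iberoamericana} 10 (1994), 507--555.
\bibitem{vlacic} V.~Vla\v{c}i\'c, H.~B\"olcskei. Affine symmetries and neural network
identifiability. arXiv:2006.11727.
\bibitem{fukumizuamari} K.~Fukumizu, S.~Amari. Local minima and plateaus in hierarchical
structures of multilayer perceptrons. \emph{Neural Networks} 13 (2000), 317--327.
\bibitem{splitting} Q.~Liu, L.~Wu, D.~Wang. Splitting steepest descent for growing neural
architectures. \emph{NeurIPS} (2019).
\bibitem{fibers} Grokking on interpolation fibers: kernel tracking and weight-decay clocks in
deep nonlinear networks. arXiv:2612.44264.
\bibitem{ziyin} L.~Ziyin. Symmetry induces structure and constraint of learning.
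arXiv:2309.16932.
\bibitem{zxpc} L.~Ziyin, Y.~Xu, T.~Poggio, I.~Chuang. Parameter symmetry potentially unifies
deep learning theory. Preprint (2025).
\bibitem{kuhn} M.~K\"uhn, B.~Rosenow. Explaining near-zero Hessian eigenvalues through
approximate symmetries in neural networks. arXiv:2607.07845.
\bibitem{arjevani} Y.~Arjevani. Eigenvalues of the Hessian in deep learning: the origin of
symmetry and its breaking. arXiv:2610.09919.
\bibitem{gss} M.~Golubitsky, I.~Stewart, D.~G. Schaeffer. \emph{Singularities and Groups in
Bifurcation Theory}, Vol.~II. Springer, 1988.
\bibitem{af} Y.~Arjevani, M.~Field. Equivariant bifurcation, quadratic equivariants, and
symmetry breaking for the standard representation of $S_n$. arXiv:2107.02422.
\bibitem{wilkie} A.~J. Wilkie. Model completeness results for expansions of the ordered field
of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer.
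Math. Soc.} 9 (1996), 1051--1094.
\bibitem{dries} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge
University Press, 1998.
\bibitem{itoh} J.~Itoh, M.~Tanaka. The dimension of a cut locus on a smooth Riemannian
manifold. \emph{T\^ohoku Math. J.} 50 (1998), 571--575.
\bibitem{aharony} A.~Aharony. Critical behavior of anisotropic cubic systems. \emph{Phys.
Rev. B} 8 (1973), 4270.
\bibitem{ax} J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math.} 93 (1971), 252--268.
\bibitem{sontag} E.~D. Sontag. For differential equations with $r$ parameters, $2r+1$
experiments are enough for identification. \emph{J. Nonlinear Sci.} 12 (2002), 553--583.
\end{thebibliography}

\end{document}
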